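\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mR}{\mathscr{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Semidefinite Approach on Noncompact Sets]
{When Does the Semidefinite Approach Solve Truncated $K$-Moment Problems?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact semialgebraic set $K$, a sequence of semidefinite programs built from moment and localizing matrices determines whether a truncated moment sequence admits a $K$-measure. This paper asks for which noncompact sets the same approach works. We prove that no algorithm can answer this question, even for the rational hyperplane sections of one fixed real algebraic set. In particular, it is undecidable whether the classical $K$-moment problem can be solved by finitely many localizing conditions. We also construct irreducible noncompact surfaces, including smooth ones, on which the approach works although every bounded polynomial is constant. So bounded polynomials, which underlie Schm\"udgen's fibre theorem, are not necessary for solvability. The main tool is a criterion that ties the moment problem on a glued cylinder to the periodic orbits of the gluing.
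\end{abstract}

\maketitle

\section{Introduction}

Let $g=(g_1,\ldots,g_m)$ be a tuple of polynomials in $x=(x_1,\ldots,x_n)$. We call $g$ a \emph{description} of the set
\begin{equation}\label{def:K}
K=\{x\in\re^n:\ g_1(x)\ge0,\ldots,g_m(x)\ge0\}.
\end{equation}
A \emph{truncated moment sequence} (tms) of degree $d$ is a real vector $y=(y_\alpha)$ indexed by the $\alpha\in\N^n$ with $|\alpha|\le d$. It \emph{admits a $K$-measure} if its entries are the moments $\int x^\alpha d\mu$ of a nonnegative Borel measure $\mu$ on $K$. These tms form a convex cone $\mR_d(K)$. The \emph{truncated $K$-moment problem} (TKMP) is the membership problem for $\mR_d(K)$.

A finite or infinite sequence $w$ defines the Riesz functional $\mathscr{L}_w(x^\alpha)=w_\alpha$. Put $g_0=1$ and $d_i=\lceil\deg(g_i)/2\rceil$. The \emph{localizing matrix} $M_{k-d_i}(g_i\ast w)$ is the matrix of the quadratic form $p\mapsto\mathscr{L}_w(g_ip^2)$ on polynomials of degree at most $k-d_i$. For $i=0$ it is the \emph{moment matrix} $M_k(w)$. The semidefinite approach to the TKMP looks for extensions of $y$ that make these matrices positive semidefinite. We use it in the following form. Fix $k_0\ge d/2$, and for $k\ge\max(k_0,d_1,\ldots,d_m)$ solve the semidefinite program (SDP)
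\begin{equation}\label{sdp}
\left\{
\begin{array}{rl}
\gamma_k(y):=\inf & \operatorname{Trace}M_{k_0}(w)\\
\text{s.t.} & w\text{ is a tms of degree }2k\text{ that extends }y,\\
& M_{k-d_i}(g_i\ast w)\succeq0\quad(0\le i\le m).
\end{array}\right.
\end{equation}
We set $\gamma_k(y)=+\infty$ when \eqref{sdp} is infeasible. The objective is needed because mass can escape to infinity when $K$ is not compact.

The values $\gamma_k(y)$ are nondecreasing in $k$. They are bounded when $y\in\mR_d(K)$, since $y$ then has a finitely atomic representing measure \cite{BT}. We say that $g$ is \emph{complete} if for every $d$ there is a $k_0$ such that
\[
y\in\mR_d(K)\quad\Longleftrightarrow\quad\sup_k\gamma_k(y)<\infty .
\]
The corresponding classical notion concerns infinite sequences. The description $g$ has the \emph{moment property} if every infinite sequence whose localizing matrices of all orders are positive semidefinite admits a $K$-measure. (This is often called the strong moment property.) The $K$-moment problem is \emph{finitely solvable} if some description of $K$ has the moment property. Completeness implies the moment property; see Proposition~\ref{pro:basic}.

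\subsection{Background}

The compact case is settled. Schm\"udgen \cite{Smg91} proved that the moment problem of a compact set \eqref{def:K} is finitely solvable, and Putinar \cite{Put} proved that every archimedean description has the moment property. Helton and Nie \cite{HN} turned these theorems into an SDP method for the TKMP. Their results show that archimedean descriptions are complete. They also proposed SDPs of this kind for noncompact sets, without a general guarantee.

For noncompact sets, curves are well understood through the work of Powers, Scheiderer and Plaumann \cite{PS,Sch03,Pla}; see \cite{NZZ} for recent truncated results. In higher dimensions there are two general criteria. The positive one is the fibre theorem, which extends a result of Kuhlmann and Marshall on cylinders \cite{KM}.

\begin{theorem}[Schm\"udgen \cite{Smg03}]\label{thm:fibre}
Let $g$ consist of all products of distinct members of some description of $K$, and let $h_1,\ldots,h_r$ be polynomials that are bounded on $K$. Then $g$ has the moment property if and only if $(g,\pm(h_1-\lambda_1),\ldots,\pm(h_r-\lambda_r))$ has it for every value $\lambda$ of $(h_1,\ldots,h_r)$ on $K$.
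\end{theorem}

The negative one goes back to \cite{KM,PS}. Call $g$ \emph{stable} if every polynomial of the form $\sum_i\sigma_ig_i$, with sums of squares $\sigma_i$, has such a representation in which the degrees of the $\sigma_i$ are bounded in terms of its own degree.

\begin{theorem}[Scheiderer \cite{Sch05}]\label{thm:stable}
If $\dim K\ge2$ and $g$ is stable, then $g$ does not have the moment property.
\end{theorem}

These criteria leave a gap, as the examples of Mondal and Netzer \cite{MN} show. To our knowledge, all known positive results in dimension at least two rest on nonconstant bounded polynomials. This leads to two questions.
\begin{enumerate}
\item[i)] Is there an effective characterization of the sets on which the semidefinite approach works?
\item[ii)] Can it work on a set of dimension at least two on which every bounded polynomial is constant?
\end{enumerate}

\subsection{Contributions}

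The answer to i) is no, and the answer to ii) is yes.

\begin{enumerate}
\item \emph{Undecidability.} There is a real algebraic set, defined over $\Q$, with a computable sequence of rational hyperplane sections $K_0,K_1,\ldots$ such that each $K_\nu$ satisfies one of the following.
\begin{enumerate}
\item The given description of $K_\nu$ is complete.
\item No description of $K_\nu$ has the moment property. For each description, some tms outside the closure of $\mR_d(K_\nu)$ makes all the SDPs \eqref{sdp} feasible, with bounded values.
\end{enumerate}
No algorithm decides from $\nu$ which case occurs. Hence completeness, the moment property and finite solvability are all undecidable, with the number of variables and the degrees fixed. See Theorem~\ref{thm:undec}.

\item \emph{Solvability without bounded polynomials.} Let $\varphi$ be a polynomial automorphism of a compact real algebraic set $M$, and glue two cross sections of the cylinder $\re\times M$ by $\varphi$. The resulting set has a complete description if and only if $\varphi$ has no periodic point (Theorem~\ref{thm:aut}). An irrational rotation of the circle gives an explicit irreducible noncompact surface in $\re^6$ that has a complete description and no nonconstant bounded polynomial (Example~\ref{exm:rot}). There are also smooth surfaces with these properties (Theorem~\ref{thm:smooth}).
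\end{enumerate}

The undecidability concerns the method. Whether one given rational tms admits a $K$-measure is decidable by Tarski's theorem. Methods that first compactify $K$ by adjoining rational functions, as in \cite{PV}, are also unaffected. The sets in (1) are singular and lie in a space of large dimension. We do not decide the planar examples of \cite{MN}.

Several ingredients are known. The gluing is a pinching in the sense of Ferrand \cite{Fer}. That a cycle of lines obstructs the moment property is due to Plaumann \cite{Pla}; we give a direct proof of the version we need. Lemma~\ref{lm:tower} is a standard Rokhlin tower argument. Line bundles of degree zero and infinite order are a classical source of varieties without regular functions \cite{Bri}. Section~\ref{sec:smooth} also uses Toeplitz Gram matrices as in \cite{Dri}, and matrix factorization with a unitary multiplier as in \cite{AD}.

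Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:glue} proves the criterion for glued cylinders, Section~\ref{sec:undec} derives undecidability, and Section~\ref{sec:smooth} constructs the smooth surfaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The unit circle is $\T\subseteq\cx=\re^2$. For a real algebraic set $M$, the ring of polynomial functions on $M$ is $\re[M]$. For a ring $A$, the set of sums of squares in $A$ is $\Sigma A^2$. The polynomials of degree at most $d$ that are nonnegative on $K$ form the cone $P_d(K)$. The \emph{quadratic module} of $g$ is $Q(g)=\sum_{i=0}^m g_i\,\Sigma\re[x]^2$. Its subset $Q_k(g)$ consists of the sums of terms $g_ip^2$ of degree at most $2k$. Every feasible $w$ of \eqref{sdp} satisfies $\mathscr{L}_w\ge0$ on $Q_k(g)$.

An equation $f=0$ enters a description as the pair $\pm f$, and then $Q(g)$ contains all multiples of $f$. A \emph{standard description} of a real algebraic set $K$ is formed in this way from generators of its vanishing ideal. Its quadratic module is the preimage of $\Sigma\re[K]^2$ in $\re[x]$.

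\subsection{Moments and positive polynomials}

We use the following results.

\begin{theorem}\label{thm:known}
Let $K\subseteq\re^n$ be closed.
\begin{itemize}
\item[(i)] (Haviland, see \cite{Mar}) An infinite sequence $w$ admits a $K$-measure if and only if $\mathscr{L}_w\ge0$ on $P_d(K)$ for all $d$.
\item[(ii)] (Curto and Fialkow \cite{CF}) A tms of degree $2j$ or $2j+1$ admits a $K$-measure if and only if it has an extension $z$ of degree $2j+2$ with $\mathscr{L}_z\ge0$ on $P_{2j+2}(K)$.
\item[(iii)] (Schm\"udgen \cite{Smg91}) If $K$ is a compact real algebraic set, then every element of $\re[K]$ that is strictly positive on $K$ lies in $\Sigma\re[K]^2$.
\end{itemize}
\end{theorem}

We shall prove completeness by verifying the following condition:
\begin{equation}\label{cond:P}
\begin{array}{c}
\text{for each $d$ there is $\sigma\in\re[x]$ such that}\\
f+\eps\sigma\in Q(g)\quad\text{for all }f\in P_d(K)\text{ and all }\eps>0.
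\end{array}
\end{equation}

\begin{pro}\label{pro:basic}
Let $g$ be a description of $K$.
\begin{itemize}
\item[(i)] If $g$ satisfies \eqref{cond:P}, then $g$ is complete.
\item[(ii)] If $g$ is complete, then $g$ has the moment property.
\item[(iii)] Suppose $\mathscr{L}_w\ge0$ on $Q(g)$ and $\mathscr{L}_w(f)<0$, for an infinite sequence $w$ and some $f\in P_d(K)$. Then $g$ does not have the moment property. The degree $d$ truncation $y$ of $w$ lies outside the closure of $\mR_d(K)$, and yet $\sup_k\gamma_k(y)<\infty$ for every $k_0$.
\end{itemize}
\end{pro}

\begin{proof}
(i) Take $\sigma$ from \eqref{cond:P} for the degree $d+2$, and let $2k_0\ge\max(\deg\sigma,d+2)$. Suppose the values $\gamma_k(y)$ are bounded. Choose feasible points $w^{(k)}$ with bounded objective values. The matrices $M_{k_0}(w^{(k)})\succeq0$ are then bounded. So the truncations of $w^{(k)}$ to degree $2k_0$ have a limit point $z$, and $z$ extends $y$. For $f\in P_{d+2}(K)$ and $\eps>0$, we have $f+\eps\sigma\in Q_k(g)$ for all large $k$. Hence $\mathscr{L}_z(f+\eps\sigma)\ge0$, and so $\mathscr{L}_z(f)\ge0$. Theorem~\ref{thm:known}(ii) gives $y\in\mR_d(K)$.

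(ii) and (iii) If $\mathscr{L}_w\ge0$ on $Q(g)$, then each truncation $y$ of $w$ satisfies $\gamma_k(y)\le\operatorname{Trace}M_{k_0}(w)$ for all $k$. This gives (iii). If $g$ is complete, it also shows that all truncations of $w$ admit $K$-measures, and Theorem~\ref{thm:known}(i) gives (ii).
\end{proof}

\section{Moment Problems on Glued Cylinders}\label{sec:glue}

On a line, a positive polynomial is $|p|^2$ for a complex polynomial $p$, and $p$ may be multiplied by any phase in $\T$. When lines are glued together, these phases have to match at the gluing points. This section shows that the moment problem on a glued cylinder is governed by this matching.

\subsection{The construction}

Let $M$ be a compact real algebraic set. For $e=1,\ldots,E$, let $M_e$ be a compact real algebraic set, and let $a_e,b_e:M_e\to M$ be polynomial maps whose pullbacks $\re[M]\to\re[M_e]$ are surjective. Such maps are injective, and their images are real algebraic sets. These data define a graph $\mathcal{G}$ with vertex set $M$. Its edges are the pairs $(e,\xi)$ with $\xi\in M_e$, and $(e,\xi)$ joins $a_e(\xi)$ to $b_e(\xi)$. A \emph{cycle} is a closed path with distinct vertices and distinct edges, where edges may be traversed in either direction. Loops and double edges count as cycles.

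For each edge $(e,\xi)$ we glue the points $(e,a_e(\xi))$ and $(-e,b_e(\xi))$ of the cylinder $\re\times M$. That is, we let $A$ be the algebra of all $F(t,v)\in\re[M][t]$ such that
\begin{equation}\label{glue}
F(e,a_e(\xi))=F(-e,b_e(\xi))\qquad(1\le e\le E,\ \xi\in M_e).
\end{equation}
Put
\[
\mJ=\{\pm1,\ldots,\pm E\},\qquad c(t)=\prod_{j\in\mJ}(t-j),\qquad I=c\cdot\re[M][t]\subseteq A .
\]
Let $L_j(t)$, $j\in\mJ$, be the Lagrange interpolation polynomials of the nodes $\mJ$. The quotient $\bar A=A/I$ consists of the tuples $G=(G_j)\in\re[M]^{\mJ}$ with $G_e\circ a_e=G_{-e}\circ b_e$ for all $e$. Write $G^\natural=\sum_jG_jL_j$. Every $F\in A$ has a unique expression
\begin{equation}\label{decomp}
F=G^\natural+cH,\qquad G\in\bar A,\quad H\in\re[M][t].
\end{equation}

\begin{lem}\label{lm:fg}
The algebra $A$ is finitely generated. Let $\Phi:\re\times M\to\re^n$ be given by a system of generators.
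\begin{itemize}
\item[(i)] The sets $X=\Phi(\re\times M)$ and $W=\Phi(\mJ\times M)$ are real algebraic, with $\re[X]=A$ and $\re[W]=\bar A$.
\item[(ii)] The only identifications that $\Phi$ makes on $\mJ\times M$ are those in \eqref{glue}.
\end{itemize}
\end{lem}

\begin{proof}
The pullbacks by $a_e$ and $b_e$ are surjective, so each projection $\bar A\to\re[M]$, $G\mapsto G_j$, is surjective. Hence $\re[M][t]=A+\sum_jAL_j$ is a finite $A$-module. By the Artin--Tate lemma, $A$ is finitely generated.

(i) Let $\chi:A\to\re$ be a homomorphism of $\re$-algebras. By finiteness it extends to a homomorphism $\tilde\chi:\re[M][t]\to\cx$. If $\chi(c)\ne0$, then $\tilde\chi(F)=\chi(cF)/\chi(c)$ is real for all $F$. If $\chi(c)=0$, then $\tilde\chi(t)=j$ for some $j\in\mJ$, and $\tilde\chi(G_j)=\chi(G^\natural)$ is real for all $G\in\bar A$. In both cases $\tilde\chi$ is real valued. So $\chi$ is evaluation at a point of $\re\times M$, and this point lies in $\mJ\times M$ exactly when $\chi$ vanishes on $I$. Thus $X$ and $W$ are the sets of real points of $A$ and $\bar A$. Both algebras consist of functions on these sets, which proves (i).

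(ii) The ring $\bar A$ is a product over $e$, so it separates points with different values of $|j|$. It separates points with the same $j$ because the projections are surjective. It remains to compare $(e,v)$ with $(-e,v')$. If $v=a_e(\xi)$, this amounts to comparing $(-e,b_e(\xi))$ with $(-e,v')$. If $v\notin a_e(M_e)$, take $G_{-e}=0$, and let $G_e$ vanish on $a_e(M_e)$ but not at $v$.
\end{proof}

We also need sections of $X$. Let $h\in\re[M]$ satisfy $h\circ a_e=h\circ b_e$ for all $e$, so that $h\in A$. The choice $h=0$ is allowed. Put
\[
N=\{v\in M:\ h(v)=0\},\qquad K=\Phi(\re\times N)=\{x\in X:\ h(x)=0\}.
\]
No edge of $\mathcal{G}$ joins $N$ to its complement. Let $\mathcal{G}_N$ be the subgraph on $N$. We say that $\mathcal{G}_N$ has the \emph{phase property} if, for every $\T$-valued Borel function $\theta$ on its edges and every $\delta>0$, there is a Borel function $\psi:N\to\T$ such that
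\begin{equation}\label{phase}
\big|\psi(b_e(\xi))-\theta(e,\xi)\,\psi(a_e(\xi))\big|\le\delta
\quad\text{for all edges $(e,\xi)$ of }\mathcal{G}_N.
\end{equation}

\begin{theorem}\label{thm:glue}
Let $X$, $K$ and $\mathcal{G}_N$ be as above.
\begin{itemize}
\item[(i)] If $\mathcal{G}_N$ has a cycle, then every description of $K$ satisfies the hypothesis of Proposition~\ref{pro:basic}(iii). So the $K$-moment problem is not finitely solvable.
\item[(ii)] If $\mathcal{G}_N$ has the phase property, then \eqref{cond:P} holds for the description of $K$ that consists of $\pm h$ and a standard description of $X$.
\end{itemize}
\end{theorem}

The two parts are proved in the next two subsections.

\subsection{The case of a cycle}

\begin{proof}[Proof of Theorem~\ref{thm:glue}(i)]
Let $g$ be a description of $K$, and regard its members as elements of $A$. Let $v_1,\ldots,v_r$ be the vertices of a cycle. Choose an edge $(e_0,\xi_0)$ of the cycle, and number the vertices so that $v_1=a_{e_0}(\xi_0)$. Define
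\[
\pi:A\to\re[t]^r,\qquad \pi(F)=\big(F(t,v_1),\ldots,F(t,v_r)\big).
\]
Let $\bar Q$ be the image of $Q(g)$ in $\pi(A)$. It consists of the sums of terms $\pi(g_kp^2)$ with $p\in A$. All components of such a term are nonnegative on $\re$.

\emph{Step 1: a nonnegative function.} For a large constant $\kappa$, put
\[
q_1=\kappa c+1-2L_{e_0},\qquad q=\kappa c+1,\qquad q_2=\cdots=q_r=q.
\]
These polynomials take the value $1$ on $\mJ$, except that $q_1(e_0)=-1$. As $\kappa\to\infty$, their roots tend to the points of $\mJ$ without being equal to them. So we can fix $\kappa$ such that all their roots are real and simple, and none is a root of any of the nonzero polynomials $g_k(t,v_i)$.

Choose $\chi\in\re[M]$ with $0\le\chi\le1$ on $M$, $\chi(v_1)=1$, and $\chi(v_i)=0$ for $i\ge2$. For example, let $\omega(v)=\|v-v_1\|_2^2$, let $D>\max_M\omega$, and take
\[
\chi=(1-\omega/D)^{j}\prod_{i\ge2}\big(1-\omega/\omega(v_i)\big)^2
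\]
with $j$ large. Then $f=\chi q_1^2+(1-\chi)q^2$ lies in $1+I\subseteq A$. It is nonnegative on $X$, and $\pi(f)=(q_1^2,\ldots,q_r^2)$.

\emph{Step 2: $\pi(f)\notin\bar Q$.} Suppose $\pi(f)\in\bar Q$, and let $\pi(g_kp^2)$ be a nonzero term of a representation. Its $i$-th component lies between $0$ and $q_i^2$. Since $q_i$ has only real roots, this component is $\lambda_iq_i^2$ for a constant $\lambda_i\ge0$. We have $q_i^2=1$ on $\mJ$, so \eqref{glue} along the cycle shows that all the $\lambda_i$ are equal. They are therefore positive.

Now $g_k(t,v_i)$ divides $q_i^2$ and has no root in common with it. So it is a positive constant, and by \eqref{glue} this constant does not depend on $i$. It follows that $p(t,v_i)=\mu_iq_i$ with constants $\mu_i\ne0$. Apply \eqref{glue} to $p$. The edges of the cycle other than $(e_0,\xi_0)$ do not involve the point $(e_0,v_1)$, and they connect all the vertices. They give $\mu_1=\cdots=\mu_r$. The edge $(e_0,\xi_0)$ then gives $-\mu_1=\mu_1$, a contradiction.

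\emph{Step 3: separation.} Let $B_d$ be the space of tuples in $\pi(A)$ whose components have degree at most $d$. Leading coefficients of nonnegative polynomials do not cancel. So an element of $\bar Q\cap B_d$ is a sum of terms $\pi(g_kp^2)$ that lie in $B_d$.

For fixed $k$, such a term depends only on the components $p(t,v_i)$ with $g_k(t,v_i)\not\equiv0$. These range over a finite-dimensional vector space. On that space the term is a quadratic map that vanishes only at the origin, so its image is closed. Thus $\bar Q\cap B_d$ is the convex hull of finitely many closed cones, all contained in the closed pointed cone of nonnegative tuples. Hence it is closed.

The space $\pi(A)$ has countable dimension, and $\bar Q$ meets each finite-dimensional subspace in a closed set. So $\bar Q$ is closed in the finest locally convex topology (cf.\ \cite{PS,Mar}). By separation there is a linear functional $\Lambda$ on $\pi(A)$ with $\Lambda\ge0$ on $\bar Q$ and $\Lambda(\pi(f))<0$. Its pullback to $\re[x]$ is the required functional $\mathscr{L}_w$.
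\end{proof}

\subsection{The case of the phase property}

For a polynomial $F=\sum_iF_i(v)t^i$ whose coefficients are bounded functions on $M$, put $\|F\|=\max_i\sup_M|F_i|$. Fix an integer $\ell\ge4E$ and let
\[
V=\{F\in A:\ \deg_tF\le2\ell\},\qquad \sigma=1+c^2\sum_{i=0}^{\ell-2E}t^{2i}\in V .
\]
The polynomial $\sigma$ is monic of degree $2\ell$, and $\sigma\ge1$. In general $V$ is infinite-dimensional, and $A$ may have no bounded elements except constants. The next lemma takes the place of the archimedean condition.

\begin{lem}\label{lm:unit}
There is a constant $C$ such that $C\|F\|\sigma\pm F\in\Sigma A^2$ for all $F\in V$.
\end{lem}

\begin{proof}
Write $F\preceq F'$ if $F'-F\in\Sigma A^2$. All constants below depend only on $E$ and $\ell$.

First let $F\in V\cap I$. Let $\mathcal{U}$ consist of $1$ and the elements $ct^ip$ with $0\le i\le\ell-2E$, $p\in\re[M]$ and $\|p\|\le1$. By Theorem~\ref{thm:known}(iii), $2-p^2\in\Sigma\re[M]^2$. Since $I\subseteq A$, this gives $(ct^ip)^2\preceq2c^2t^{2i}\preceq2\sigma$. Also $1\preceq\sigma$. Hence, for all $U,U'\in\mathcal{U}$,
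\[
\pm UU'\preceq(U^2+U'^2)/2\preceq2\sigma .
\]
Division by $c$ gives $F=cH_1+c^2H_2$, where $\deg_tH_1<2E$, $\deg_tH_2\le2\ell-4E$, and both norms are $O(\|F\|)$. So $F$ is a linear combination of a bounded number of products $UU'$, with coefficients $O(\|F\|)$. This proves the lemma on $V\cap I$.

By \eqref{decomp}, it remains to treat $F=G^\natural$, where $G\in\bar A$ and $|G|\le1$ on $W$. The set $W$ is compact, so Theorem~\ref{thm:known}(iii) gives $2-G=\sum_k(G^{(k)})^2$ with $G^{(k)}\in\bar A$. Put
\[
D=\sum_k\big((G^{(k)})^\natural\big)^2-(2-G^\natural).
\]
Then $D$ vanishes on $\mJ\times M$ and has degree less than $4E$ in $t$. So $D\in V\cap I$. We have $\sum_k(G^{(k)}_j)^2\le3$ on $M$ for each $j$. By the Cauchy--Schwarz inequality, $\|D\|$ is bounded by a constant, however many squares occur. The first part now gives $G^\natural\preceq2+D\preceq C'\sigma$. The same argument applies to $-G$.
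\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}(ii)]
Given $d$, choose $\ell\ge4E$ so large that every polynomial of degree at most $d$ in the generators of $A$ has degree less than $2\ell$ in $t$. Let $f\in V$ be the image of an element of $P_d(K)$, and let $\eps>0$. We must show that $f+\eps\sigma$ lies in the convex cone
\[
\mathcal{C}=(\Sigma A^2+hA)\cap V .
\]
Suppose it does not. By Lemma~\ref{lm:unit}, $\sigma$ is an algebraic interior point of $\mathcal{C}$. By the Hahn--Banach theorem there is a linear functional $\Lambda$ on $V$ with $\Lambda\ge0$ on $\mathcal{C}$, $\Lambda(\sigma)=1$ and $\Lambda(f+\eps\sigma)\le0$. Then
\begin{equation}\label{neg}
\Lambda(f_1)<0,\qquad\text{where }f_1=f+(\eps/2)\sigma .
\end{equation}

\emph{Step 1: extension to Borel coefficients.} Lemma~\ref{lm:unit} gives $|\Lambda(F)|\le C\|F\|$. By the Hahn--Banach and Riesz theorems, there are finite signed measures $\mu_0,\ldots,\mu_{2\ell}$ on $M$ with
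\begin{equation}\label{riesz}
\Lambda(F)=\sum_{i=0}^{2\ell}\int F_i\,d\mu_i\qquad(F\in V).
\end{equation}
The functional $\Lambda$ vanishes on $hV$. So $\Lambda(F)=\Lambda((1-\kappa h^2)^jF)$ for all $j$, where $\kappa>0$ is chosen with $\kappa h^2\le1$ on $M$. Let $j\to\infty$. By dominated convergence, we may replace each $\mu_i$ by its restriction to $N$. We now use \eqref{riesz} to define $\Lambda$ on all polynomials in $t$ of degree at most $2\ell$ whose coefficients are bounded Borel functions on $N$.

\emph{Step 2: positivity on Borel squares.} Let $P$ be a real polynomial in $t$ of degree at most $\ell$, with bounded Borel coefficients on $N$. Suppose $P$ satisfies \eqref{glue} on the edges of $\mathcal{G}_N$. We claim that $\Lambda(P^2)\ge0$.

Extend the coefficients by zero to $M$. Then \eqref{glue} holds on all edges. Write $P=G^\natural+cH$ as in \eqref{decomp}, now with Borel $G$ and $H$. By Lemma~\ref{lm:fg}(ii), $G$ is a bounded Borel function on $W$. Let $\mu=\sum_i|\mu_i|$, and let $\mu_W$ be the sum of the images of $\mu$ under the maps $v\mapsto\Phi(j,v)$, $j\in\mJ$. By the Stone--Weierstrass theorem, $\bar A$ is dense in $L^2(\mu_W)$ and $\re[M]$ is dense in $L^2(\mu)$. Approximate $G$ and the coefficients of $H$ separately. This yields $P_k\in A$ with $\deg_tP_k\le\ell$, whose coefficients converge to those of $P$ in $L^2(\mu)$. Hence $\Lambda(P^2)=\lim_k\Lambda(P_k^2)\ge0$.

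\emph{Step 3: matching the phases.} For each $v\in N$, the polynomial $f_1(t,v)$ is positive on $\re$, has degree $2\ell$, and has leading coefficient $\eps/2$. Let
\[
p(t,v)=\sqrt{\eps/2}\,\prod_\zeta(t-\zeta),
\]
where $\zeta$ runs over its $\ell$ roots in the upper half plane. The coefficients of $p$ are continuous on $N$, and $|p|^2=f_1$ on $\re\times N$. Since $f_1$ satisfies \eqref{glue}, the quotient
\[
\theta(e,\xi)=p(e,a_e(\xi))\big/p(-e,b_e(\xi))
\]
lies in $\T$ for every edge of $\mathcal{G}_N$. For $\delta>0$, take $\psi$ as in \eqref{phase}. Define a Borel function $\Delta_e$ on $N$ by
\[
\Delta_e(b_e(\xi))=\big(\theta(e,\xi)\psi(a_e(\xi))-\psi(b_e(\xi))\big)\,p(-e,b_e(\xi)),
\]
and by $\Delta_e=0$ outside $b_e(M_e)$. Then
\[
P=\psi p+\sum_{e=1}^E\Delta_eL_{-e}
\]
satisfies \eqref{glue} exactly on $\mathcal{G}_N$, and so do its real and imaginary parts. Step~2 gives $\Lambda(|P|^2)\ge0$. Since $\Delta_e=O(\delta)$ uniformly, the coefficients of $|P|^2-f_1$ are uniformly $O(\delta)$ on $N$. Letting $\delta\to0$ gives $\Lambda(f_1)\ge0$, which contradicts \eqref{neg}.
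\end{proof}

\subsection{Gluing by one automorphism}

\begin{lem}\label{lm:tower}
Let $\varphi$ be a homeomorphism of a compact metric space $N$ with no periodic point. For every Borel function $\theta:N\to\T$ and every $\delta>0$, there is a Borel function $\psi:N\to\T$ with $|\psi\circ\varphi-\theta\psi|\le\delta$ on $N$.
\end{lem}

\begin{proof}
Fix an integer $r>\pi/\delta$. Cover $N$ by open sets $U_1,\ldots,U_s$ such that $\varphi^j(U_i)\cap U_i=\emptyset$ for $0<j\le r$. Put $Y_0=\emptyset$ and
\[
Y_i=Y_{i-1}\cup\Big(U_i\setminus\bigcup_{|j|\le r}\varphi^j(Y_{i-1})\Big).
\]
The set $Y=Y_s$ is Borel. Distinct points of $Y$ on one orbit are more than $r$ steps apart, and every point of $N$ is within $r$ steps of $Y$. So $Y$ cuts each orbit into finite segments of length greater than $r$.

Let $v$ and $\varphi^m(v)$ be consecutive points of $Y$ on an orbit. Write $\prod_{j=0}^{m-1}\theta(\varphi^j(v))=\exp(\mathrm{i}\alpha)$ with $-\pi<\alpha\le\pi$, and set
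\[
\psi(\varphi^k(v))=\exp(-\mathrm{i}\alpha k/m)\prod_{j=0}^{k-1}\theta(\varphi^j(v))\qquad(0\le k\le m).
\]
Both ends of the segment receive the value $1$. So $\psi$ is well defined, and it is Borel. The error at each step is $|\exp(-\mathrm{i}\alpha/m)-1|\le\pi/r<\delta$.
\end{proof}

Let $\varphi:M\to M$ be a polynomial map with a polynomial inverse. Take $E=1$, $M_1=M$, $a_1=\mathrm{id}$ and $b_1=\varphi$. Denote the resulting set $X$ by $X_\varphi$, so that
\[
\re[X_\varphi]=\{F\in\re[M][t]:\ F(1,v)=F(-1,\varphi(v))\text{ for all }v\in M\}.
\]

\begin{theorem}\label{thm:aut}
The following are equivalent.
\begin{itemize}
\item[(i)] The map $\varphi$ has no periodic point in $M$.
\item[(ii)] A standard description of $X_\varphi$ is complete.
\item[(iii)] The $X_\varphi$-moment problem is finitely solvable.
\end{itemize}
The bounded elements of $\re[X_\varphi]$ are the $\varphi$-invariant elements of $\re[M]$.
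\end{theorem}

\begin{proof}
Take $h=0$. By Lemma~\ref{lm:tower}, (i) implies the phase property. Then (ii) follows from Theorem~\ref{thm:glue}(ii) and Proposition~\ref{pro:basic}(i). Proposition~\ref{pro:basic}(ii) shows that (ii) implies (iii). A periodic orbit is a cycle of $\mathcal{G}$, so (iii) implies (i) by Theorem~\ref{thm:glue}(i). Finally, $F$ is bounded exactly when it does not depend on $t$, and then \eqref{glue} says that $F=F\circ\varphi$.
\end{proof}

\begin{exm}\label{exm:rot}
For $\lambda>0$, consider the set
\[
S_\lambda=\big\{\big(t^2-1,\ t^3-t,\ (1+\mathrm{i}\lambda t)u,\ (t^2-1)u\big):\ t\in\re,\ u\in\T\big\}\subseteq\re^2\times\cx^2=\re^6 .
\]
We claim that $S_\lambda=X_\varphi$, where $\varphi$ is the rotation of $\T$ by $\omega=(1+\mathrm{i}\lambda)/(1-\mathrm{i}\lambda)$. We must check that the listed functions generate $A$. We have
\[
A\otimes\cx=\bigoplus_{k\in\Z}A_ku^k,\qquad A_k=\{p\in\cx[t]:\ p(1)=\omega^kp(-1)\},
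\]
and $A_0$ is generated by $s=t^2-1$ and $ts$. For $k>0$, choose $\alpha,\beta\in\cx[s]$ with $\alpha(1+\lambda^2t^2)^k+\beta s^{k+1}=1$. Every $p\in A_k$ satisfies
\[
pu^k=\big[\alpha p(1-\mathrm{i}\lambda t)^k\big]\big((1+\mathrm{i}\lambda t)u\big)^k+[\beta sp]\,(su)^k,
\]
and both square brackets lie in $A_0$. Conjugation handles $k<0$.

So $S_\lambda$ is an irreducible noncompact real algebraic surface. If $\arctan(\lambda)/\pi$ is irrational, as it is for $\lambda=1/2$, then a standard description of $S_\lambda$ is complete, and every bounded polynomial on $S_\lambda$ is constant. If $\arctan(\lambda)/\pi$ is rational, as it is for $\lambda=1$, then no description of $S_\lambda$ has the moment property. Both kinds of parameters are dense. Hence finite solvability is not a semialgebraic condition on the coefficients of a description. \qed
\end{exm}

\section{Undecidability}\label{sec:undec}

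We now choose gluing data whose cycles correspond to the solutions of a Diophantine equation. In this section $\omega=(3+4\mathrm{i})/5\in\T$. It is not a root of unity, because the only roots of unity in $\Q(\mathrm{i})$ are $\pm1$ and $\pm\mathrm{i}$. For $\nu\in\N$, let $r_\nu$ be the rational number $\operatorname{Re}(\omega^\nu)$.

\begin{theorem}\label{thm:undec}
Let $\mathcal{S}\subseteq\N$ be recursively enumerable. There exist $n$ and polynomials $f_1,\ldots,f_p\in\Q[x_1,\ldots,x_n]$ such that the sets and descriptions
\[
K_\nu=\{x\in\re^n:\ f_1(x)=\cdots=f_p(x)=0,\ x_1=r_\nu\},
\]
\[
g^{(\nu)}=\big(\pm f_1,\ldots,\pm f_p,\pm(x_1-r_\nu)\big)
\]
have the following properties.
\begin{itemize}
\item[(i)] If $\nu\notin\mathcal{S}$, then $g^{(\nu)}$ satisfies \eqref{cond:P}. So it is complete and has the moment property.
\item[(ii)] If $\nu\in\mathcal{S}$, then every description of $K_\nu$ satisfies the hypothesis of Proposition~\ref{pro:basic}(iii). So none is complete, and none has the moment property.
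\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: from integers to orbits of rotations.} Every recursively enumerable set is Diophantine, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}. After adding unknowns, we get a finite system of equations of the forms
\[
n_i=1,\qquad n_i+n_j=n_k,\qquad n_in_j=n_k
\]
in integers $n_1,\ldots,n_s$, such that the values of $n_1$ on its solutions form the set $\mathcal{S}\cup(-\mathcal{S})$.

We represent $n_i$ by $z_i=\omega^{n_i}$. For $z\in\T^s$, let
\[
h_0(z)=\sum|z_i-\omega|^2+\sum|z_iz_j-z_k|^2,
\]
where the sums run over the equations of the first and second forms. Next, make a list of pairs $(\rho_l(z),\tau_l(z))\in\T^2\times\T^2$, $l=1,\ldots,L$. The list contains
\begin{itemize}
\item the pair $\rho=(\omega,1)$, $\tau=(z_i,1)$, for each $i=1,\ldots,s$;
\item the pair $\rho=(\omega,z_i)$, $\tau=(z_j,z_k)$, for each equation $n_in_j=n_k$.
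\end{itemize}
Consider the condition
\begin{equation}\label{orbit}
\tau_l(z)\text{ is an integer power of }\rho_l(z),\quad\text{for every }l=1,\ldots,L .
\end{equation}
For the pairs of the first kind, it says that $z_i=\omega^{n_i}$ for integers $n_i$, which are then unique. Given this, for a pair of the second kind it says that $n_in_j=n_k$. So the points $z$ that satisfy $h_0(z)=0$ and \eqref{orbit} correspond to the solutions of the system. Also, $\operatorname{Re}(\omega^{n_1})=r_\nu$ means that $n_1=\pm\nu$. Put
\[
h^{(\nu)}=h_0+(\operatorname{Re}z_1-r_\nu)^2 .
\]
Then $\nu\in\mathcal{S}$ if and only if some zero of $h^{(\nu)}$ satisfies \eqref{orbit}.

\emph{Step 2: the gluing data.} Let $M=\T^s\times\{1,\ldots,L\}\times\T^2$, with labels $l$ read modulo $L$. Take $E=2$. For the edges of type $1$, let $M_1=M$ and $a_1=\mathrm{id}$, and let $b_1$ be the polynomial automorphism
\[
\varphi(z,l,u)=(z,l,\rho_l(z)u).
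\]
For the edges of type $2$, let $M_2=\T^s\times\{1,\ldots,L\}$ and
\[
a_2(z,l)=(z,l,\tau_l(z)),\qquad b_2(z,l)=(z,l+1,\mathbf{1}),
\]
where $\mathbf{1}$ is the identity of $\T^2$. Each of these maps has a polynomial left inverse, so its pullback is surjective.

The vanishing ideals of $M$ and $M_2$, and all four maps, are defined over $\Q$. So \eqref{glue} is a system of linear conditions over $\Q$, and the finite generation argument of Lemma~\ref{lm:fg} works over $\Q$. We may therefore choose $\Phi$ with rational coefficients. The vanishing ideal of $X$ then has rational generators. Functions of $z$ alone are constant along edges, so they lie in $A$. We take $\operatorname{Re}z_1$ as the first component of $\Phi$. Let $f_1,\ldots,f_p$ consist of rational generators of the vanishing ideal of $X$ and a rational polynomial representing $h_0$.

With $h=h^{(\nu)}$, the set $K$ of Theorem~\ref{thm:glue} is $K_\nu$. Moreover, $Q(g^{(\nu)})$ contains the quadratic module of the description in Theorem~\ref{thm:glue}(ii). It remains to examine the graph $\mathcal{G}_N$.

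\emph{Step 3: the case $\nu\in\mathcal{S}$.} Let $z$ be a zero of $h^{(\nu)}$ that satisfies \eqref{orbit}. For each $l$, a segment of a $\varphi$-orbit joins $(z,l,\mathbf{1})$ to $(z,l,\tau_l(z))$. An edge of type $2$ then leads to $(z,l+1,\mathbf{1})$. Going once through all the labels produces a cycle. So (ii) follows from Theorem~\ref{thm:glue}(i).

\emph{Step 4: the case $\nu\notin\mathcal{S}$.} We verify the phase property. Let $\theta$ and $\delta$ be given. The first coordinate of every $\rho_l(z)$ is $\omega$, so $\varphi$ has no periodic point. Lemma~\ref{lm:tower} gives a Borel function $\psi_0:N\to\T$ that satisfies \eqref{phase} on all edges of type $1$. This remains true if $\psi_0$ is multiplied by a $\T$-valued Borel function that is constant on $\varphi$-orbits. We choose such a factor to handle the edges of type $2$.

For each zero $z$ of $h^{(\nu)}$, let $l_0=l_0(z)$ be the first label at which \eqref{orbit} fails. Let $O_z$ be the $\varphi$-orbit of $(z,l_0,\tau_{l_0}(z))$. It does not contain $(z,l_0,\mathbf{1})$. Partition the part of $N$ over $z$ into the $L+1$ invariant sets
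\[
O_z,\qquad\{(z,l_0+j)\}\times\T^2\quad(j=1,\ldots,L-1),\qquad\big(\{(z,l_0)\}\times\T^2\big)\setminus O_z .
\]
There are exactly $L$ edges of type $2$ over $z$, and they join consecutive sets of this list. Let the factor be $1$ on $O_z$. On each following set, let it be the unique constant that makes the left side of \eqref{phase} vanish on the edge entering that set.

The function $l_0$ is Borel, and so is the union of the sets $O_z$. Hence the factor is Borel. This proves the phase property, and (i) follows from Theorem~\ref{thm:glue}(ii) and Proposition~\ref{pro:basic}.
\end{proof}

\begin{cor}\label{cor:undec}
No algorithm takes a tuple $g$ of polynomials with rational coefficients and decides any one of the following:
\begin{itemize}
\item[(i)] whether $g$ is complete;
\item[(ii)] whether $g$ has the moment property;
\item[(iii)] whether the moment problem of the set \eqref{def:K} is finitely solvable.
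\end{itemize}
This remains true for the hyperplane sections $x_1=r$, $r\in\Q$, of one fixed real algebraic set.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:undec} to a set $\mathcal{S}$ that is recursively enumerable but not recursive. The number $r_\nu$ is computable from $\nu$. Each of the three properties holds for $g^{(\nu)}$ if and only if $\nu\notin\mathcal{S}$.
\end{proof}

\noindent\emph{Remarks:}
a) Since $g^{(\nu)}$ consists of equations, its quadratic module is a preordering. So Corollary~\ref{cor:undec} also holds when all products of the $g_i$ are used.
b) For $\mathcal{S}$ as in the last proof, the complement of $\mathcal{S}$ is not recursively enumerable. Hence no system of finite, mechanically checkable certificates can cover all finitely solvable moment problems.

\section{Smooth Surfaces Without Bounded Polynomials}\label{sec:smooth}

The surfaces of Example~\ref{exm:rot} are singular along the glued circle. This section shows that singularities are not needed for a positive answer to question ii). We replace the glued line by an elliptic curve.

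Let $\Gamma=\Z+\mathrm{i}\Z$, and let $\omega\in\T$ be any number that is not a root of unity. For $\beta\in\T$, let $V_\ell(\beta)$ be the space of meromorphic functions $F$ on $\cx$ with
\[
F(z+1)=\beta F(z),\qquad F(z+\mathrm{i})=F(z),
\]
whose poles lie in $\Gamma$ and have order at most $\ell$. This space is finite-dimensional. Put
\[
A_\cx=\bigoplus_{k\in\Z}\Big(\bigcup_{\ell}V_\ell(\omega^{-k})\Big)u^k .
\]
This is the coordinate ring of the complement of the zero section in a line bundle over the affine curve $(\cx/\Gamma)\setminus\{0\}$. So it belongs to a smooth irreducible affine surface. The points of the surface are the pairs $(z,u)\in(\cx\setminus\Gamma)\times(\cx\setminus\{0\})$ modulo
\[
(z,u)\sim(z+1,\omega u)\sim(z+\mathrm{i},u).
\]
Write $F^\#(z)=\overline{F(\bar z)}$. The rule $(Fu^k)^*=F^\#u^{-k}$ defines an involution of $A_\cx$, which corresponds to the real structure $(z,u)\mapsto(\bar z,1/\bar u)$. Let $A$ be the real algebra of fixed elements. The real points of the surface are the classes with $\operatorname{Im}z\in\{0,1/2\}$ and $|u|=1$, and they are Zariski dense. Generators of $A$ realize them as a real algebraic set $K\subseteq\re^n$ with $\re[K]=A$. On $K$ the involution is complex conjugation.

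\begin{theorem}\label{thm:smooth}
The set $K$ is a smooth irreducible noncompact surface. Every polynomial that is bounded on $K$ is constant on $K$. A standard description of $K$ satisfies \eqref{cond:P}, so it is complete and has the moment property.
\end{theorem}

The proof uses the matrix spectral factorization theorem \cite{RR}, moved from the disc to a strip by a conformal map. It states the following. Let $H$ be a measurable positive definite matrix function on the boundary of a strip, with $H$ and $H^{-1}$ bounded. Then $H=S^*S$ almost everywhere on the boundary, where $S$ and $S^{-1}$ are bounded and analytic in the strip. The factor $S$ is unique up to a constant unitary matrix on the left.

We also use the odd theta function $\vartheta$. It is entire, has simple zeros exactly on $\Gamma$, and satisfies $\vartheta(z+1)=-\vartheta(z)$ and $\vartheta(z+\mathrm{i})=-\exp(\pi-2\pi\mathrm{i}z)\vartheta(z)$. For $b\in\cx$ and $\delta\in\re$, put
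\[
\eta_{b,\delta}(z)=\exp(-2\pi\mathrm{i}\delta z)\,\frac{\vartheta(z-b-\mathrm{i}\delta)}{\vartheta(z-b)} .
\]
This function has period $\mathrm{i}$, and it is multiplied by $\exp(-2\pi\mathrm{i}\delta)$ under $z\mapsto z+1$.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose $\sum_kF_ku^k$ is bounded on $K$. Then each Fourier coefficient $F_k$ is bounded on the real axis, so it has no poles. Since $|F_k|$ is $\Gamma$-periodic, $F_k$ is constant. It is zero for $k\ne0$, because $\omega^k\ne1$. So bounded polynomials are constant on $K$, and in particular $K$ is not compact.

Let $s=\eta_{0,-1/4}\in V_1(\mathrm{i})$. Its zeros are simple and form the set $-\mathrm{i}/4+\Gamma$. Given $d$, choose $\ell\ge1$ such that all polynomials of degree at most $d$ have Fourier coefficients with poles of order at most $2\ell$. Put $\sigma=(ss^\#)^\ell\in A$. It equals $|s|^{2\ell}>0$ on $K$. For $J\in\N$, define the finite-dimensional real vector space
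\[
U_J=A\cap\bigoplus_{|k|\le J}V_{2\ell}(\omega^{-k})u^k .
\]
Let $f\in P_d(K)$, $\eps>0$ and $f_1=f+\eps\sigma$. We shall show that, for large $J$, a neighborhood of $f_1$ in $U_J$ lies in the closure of $\Sigma A^2\cap U_J$. A convex set in finite dimension has the same interior as its closure. So $f_1\in\Sigma A^2$ will follow, which is \eqref{cond:P}.

\emph{Step 1: a Gram matrix.} Let $[u]_J=(1,u,\ldots,u^J)^T$. For $F\in U_J$, put
\[
H_F(z)=\frac{1}{\sigma(z)}\left(\frac{F_{k-j}(z)}{J+1-|k-j|}\right)_{0\le j,k\le J}.
\]
Then $F=\sigma\,[u]_J^*H_F[u]_J$ on $K$. The entries of $H_F$ are bounded on the lines $\operatorname{Im}z=0$ and $\operatorname{Im}z=1/2$. Their poles lie in $\pm\mathrm{i}/4+\Gamma$ and have order at most $\ell$.

The matrix $(J+1)H_{f_1}(z)$ is a Toeplitz matrix. As $J\to\infty$, its symbol converges to $f_1/\sigma\ge\eps$, uniformly in $u\in\T$ and in $z$ on the two lines. Fix $J$ so large that $H_{f_1}$ is uniformly positive definite on these lines. The same then holds for $H=H_F$, for every $F$ in a neighborhood of $f_1$ in $U_J$. Fix such an $F$.

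\emph{Step 2: factorization.} Write $H=S^*S$ for the strip $0<\operatorname{Im}z<1/2$. With $D=\operatorname{diag}(1,\omega,\ldots,\omega^J)$, we have $H(z+1)=DH(z)D^*$. So $S(z+1)D$ is another factor of $H$, and it equals $US(z)$ for a constant unitary matrix $U$. Multiplying $S$ on the left by a unitary matrix, we may assume that $U$ is diagonal.

On the strip $-1/2<\operatorname{Im}z<0$, define $S(z)=(S(\bar z)^*)^{-1}H(z)$. The boundary values of the two definitions agree on the real axis. The boundary values at $\operatorname{Im}z=-1/2$ agree with those at $\operatorname{Im}z=1/2$, because $H$ has period $\mathrm{i}$. Both functions are bounded near these lines. By Morera's theorem, $S$ extends to a meromorphic function on $\cx$ with period $\mathrm{i}$. Its poles lie in $-\mathrm{i}/4+\Gamma$ and have order at most $\ell$. Hence there are $\beta_0,\ldots,\beta_J\in\T$ such that the entries of $s^\ell S=(P_{jk})$ satisfy $P_{jk}\in V_\ell(\beta_j\omega^{-k})$, and
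\begin{equation}\label{twisted}
F=\sum_{j=0}^J|P_j|^2\ \text{ on }K,\qquad P_j=\sum_{k=0}^JP_{jk}u^k .
\end{equation}

\emph{Step 3: removing the multipliers $\beta_j$.} Fix $j$. The powers of $\omega$ are dense in $\T$. So there are integers $m$ and real numbers $\delta$, with $|\delta|$ arbitrarily small, such that $\omega^{-m}=\beta_j\exp(-2\pi\mathrm{i}\delta)$. For each nonzero $P_{jk}$, the divisor $\operatorname{div}(P_{jk})+\ell\cdot[0]$ on $\cx/\Gamma$ is effective of degree $\ell\ge1$. Choose $b_k\in\cx$ over a point of its support. Then $P_{jk}\eta_{b_k,\delta}\in V_\ell(\omega^{-m-k})$. So
\[
P=\sum_kP_{jk}\,\eta_{b_k,\delta}\,u^{m+k}
\]
belongs to $A_\cx$. The product $PP^*$ is a sum of two squares in $A$. It lies in $U_J$, because the factor $u^m$ cancels.

As $\delta\to0$, the functions $PP^*$ converge to $|P_j|^2$ pointwise on a dense open subset of $K$. Summing over $j$ and using \eqref{twisted}, we get elements of $\Sigma A^2\cap U_J$ that converge to $F$ pointwise on a dense subset of $K$. Since $U_J$ is finite-dimensional, they converge to $F$ in $U_J$. This completes the proof.
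\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M.~B.~Abrahamse and R.~G.~Douglas. A class of subnormal operators related to multiply-connected domains. \emph{Adv. Math.} 19 (1976), 106--148.

\bibitem{BT} C.~Bayer and J.~Teichmann. The proof of Tchakaloff's theorem. \emph{Proc. Amer. Math. Soc.} 134 (2006), 3035--3040.

\bibitem{Bri} M.~Brion. Anti-affine algebraic groups. \emph{J. Algebra} 321 (2009), 934--952.

\bibitem{CF} R.~Curto and L.~Fialkow. An analogue of the Riesz--Haviland theorem for the truncated moment problem. \emph{J. Funct. Anal.} 255 (2008), 2709--2731.

\bibitem{Dri} M.~Dritschel. On factorization of trigonometric polynomials. \emph{Integral Equations Operator Theory} 49 (2004), 11--42.

\bibitem{Fer} D.~Ferrand. Conducteur, descente et pincement. \emph{Bull. Soc. Math. France} 131 (2003), 553--585.

\bibitem{HN} J.~W.~Helton and J.~Nie. A semidefinite approach for truncated $K$-moment problems. \emph{Found. Comput. Math.} 12 (2012), 851--881.

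\bibitem{KM} S.~Kuhlmann and M.~Marshall. Positivity, sums of squares and the multi-dimensional moment problem. \emph{Trans. Amer. Math. Soc.} 354 (2002), 4285--4301.

\bibitem{Mar} M.~Marshall. \emph{Positive Polynomials and Sums of Squares}. American Mathematical Society, 2008.

\bibitem{Mat} Yu.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{MN} P.~Mondal and T.~Netzer. How fast do polynomials grow on semialgebraic sets? \emph{J. Algebra} 413 (2014), 320--344.

\bibitem{NZZ} R.~Nailwal, A.~Zalar and I.~Zobovi\v{c}. Truncated moment problems and the extension property on monomial curves. arXiv:2608.27138, 2026.

\bibitem{Pla} D.~Plaumann. Sums of squares on reducible real curves. \emph{Math. Z.} 265 (2010), 777--797.

\bibitem{PS} V.~Powers and C.~Scheiderer. The moment problem for non-compact semialgebraic sets. \emph{Adv. Geom.} 1 (2001), 71--88.

\bibitem{Put} M.~Putinar. Positive polynomials on compact semi-algebraic sets. \emph{Indiana Univ. Math. J.} 42 (1993), 969--984.

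\bibitem{PV} M.~Putinar and F.-H.~Vasilescu. Solving moment problems by dimensional extension. \emph{Ann. of Math.} 149 (1999), 1087--1107.

\bibitem{RR} M.~Rosenblum and J.~Rovnyak. \emph{Hardy Classes and Operator Theory}. Oxford University Press, 1985.

\bibitem{Sch03} C.~Scheiderer. Sums of squares on real algebraic curves. \emph{Math. Z.} 245 (2003), 725--760.

\bibitem{Sch05} C.~Scheiderer. Non-existence of degree bounds for weighted sums of squares representations. \emph{J. Complexity} 21 (2005), 823--844.

\bibitem{Smg91} K.~Schm\"udgen. The $K$-moment problem for compact semi-algebraic sets. \emph{Math. Ann.} 289 (1991), 203--206.

\bibitem{Smg03} K.~Schm\"udgen. On the moment problem of closed semi-algebraic sets. \emph{J. Reine Angew. Math.} 558 (2003), 225--234.

\end{thebibliography}

\end{document}
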